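\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bs}{\boldsymbol}
\newcommand{\one}{{\bs 1}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\e}{{\mathbb E}}
\renewcommand{\a}{\alpha}
\newcommand{\D}{\mathrm d}
\newcommand{\ind}[1]{1_{\{#1\}}}
\newcommand{\matI}{\mathbb{I}}
\newcommand{\matO}{\mathbb{O}}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}
\title{Doubly reflected Markov-modulated Brownian motion\\ at inverse local times: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ivanovs (2010) expressed the law of a doubly reflected Markov-modulated
Brownian motion at its inverse local times through the first passage
matrices of the free process. We give a short proof of this theorem in
its full generality. When the sum of the two local times is used as a
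clock, the reflected process becomes a finite Markov chain. The strong
Markov property yields a factorization of its rate matrix, and the
theorem follows by inverting this factorization.
\end{abstract}

\noindent AMS subject classification: Primary 60J55; Secondary 60J27, 60K25.

\section{Introduction}
Let $(X(t),J(t))$ be a Markov-modulated Brownian motion (MMBM), so that
$X$ is a Brownian motion whose drift and variance are selected by a
finite Markov chain $J$. Some or all of the variances may vanish. For
$B>0$ we study the reflection
\begin{equation}\label{eq:W}
W(t)=X(t)+L(t)-U(t)
\end{equation}
of $X$ in $[0,B]$, with local times $L$ at $0$ and $U$ at $B$. The main
result of Ivanovs~\cite[Thm.~2]{ivanovs} determines the law of this
system at the inverses of $L$ and of $U$. In queueing terms, it
describes the busy periods of a finite buffer and the fluid lost during
them.

The proof in~\cite{ivanovs} counts visits to levels, an idea traced
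there to Rogers~\cite{rogers}. For each $y$, a sample path analysis
locates the successive times at which $X=y$ and $L$ increases. Their
expected number is summed as a geometric series, and a further lemma
converts an integral over levels into an integral over local time. The
same method is applied to L\'evy processes without positive jumps
in~\cite{ivanovs_levy}. A version for Markov additive processes without
positive jumps is given in~\cite[Section~6]{ivanovs_palmowski}. It rests
on scale matrices, constructed from occupation densities, and excludes
states with non-increasing paths. The case of a single Brownian motion
was treated earlier by Williams~\cite{williams} using stochastic
calculus, and the long-run rates of $L$ and $U$ are found
in~\cite{dauria} using martingales and Jordan chains.

Our proof needs no analysis of level sets, no stochastic calculus and no
scale matrices. We treat both barriers at once by using $L+U$ as a
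clock. In this clock $(W,J)$ is a finite Markov chain and $U-L$ moves
with slopes $\pm1$, so that only a rate matrix and an initial
distribution remain to be found. Both follow from the obvious
inequalities $-L\leq X\leq B+U$ and the strong Markov property. The
resulting identity has the form of the Wiener--Hopf factorization of
Barlow, Rogers and Williams~\cite{brw}, see also~\cite{rogers}. In those
papers the chain is given and the factors are sought, whereas here the
factors are known and they determine the chain. We derive the identity
directly and use none of that theory.

Several ingredients have precedents. Observing a reflected process in
its boundary local time is a classical device~\cite{sato_ueno}. For a
standard Brownian motion, the alternating exponential rises and falls of
$U-L$ go back to Neveu and Pitman~\cite{neveu_pitman};
see~\cite{schertzer} for the link with two-sided reflection, and
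also~\cite{milos}. For positive variances and no killing, the linear
system satisfied by our rate matrix appears, up to a scaling of rows, in
the work of Latouche and Nguyen~\cite[Section~4]{latouche_nguyen}, where
it arises from a limit of fluid approximations. Finally, the idea of
recovering the unknown matrices from an integral over local time is
taken from~\cite{ivanovs}.

Section~\ref{sec:prelim} lists the standard facts that we use. The
theorem is stated and proved in Section~\ref{sec:local}.

\section{Preliminaries}\label{sec:prelim}
Inequalities between matrices are entrywise. The symbols $\matI$,
$\matO$ and $\one$ stand for an identity matrix, a zero matrix and a
column of ones. Recall that $e^{Fx}$ is absolutely integrable over
$x\geq0$ if and only if all eigenvalues of the matrix $F$ have negative
real parts, and that the integral is then $-F^{-1}$.

\subsection{MMBM and its first passage matrices}
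The chain $J$ is irreducible and right-continuous, with a finite state
space $E$. While $J=i$, the continuous process $X$ has drift $\mu_i$ and
variance $\sigma_i^2\geq0$. Put
\[E^\pm=\{i\in E:\sigma_i^2>0\text{ or }\pm\mu_i>0\},\]
and let $M_\pm$ consist of the rows of a matrix $M$ indexed by $E^\pm$.

The process is killed at an independent exponential time $e_q$ of rate
$q\geq0$, where $e_0=\infty$. All passage times below are infima over
$t\in[0,e_q)$, with $\inf\emptyset=\infty$. For such a time $T$ we write
$\e_z[Z;J(T)]$ for the matrix with entries
\[\e\big[Z\ind{T<\infty,\,J(T)=j}\,\big|\,X(0)=z,\ J(0)=i\big],\]
and $\p_z(J(T))$ when $Z=1$. Killing amounts to inserting the factor
$e^{-qT}$, so our formulas also give the transforms of the times
involved.

Let $\tau_y^\pm=\inf\{t:\pm X(t)>y\}$. As a process in $y$, the state
$J(\tau_y^\pm)$ is an irreducible, possibly killed, Markov chain on
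$E^\pm$, see~\cite{rogers,dauria}. Its rate matrix $\Lambda^\pm$ and the
$E\times E^\pm$ matrix $\Pi^\pm=\p_0(J(\tau_0^\pm))$ are the data in
terms of which the theorem is stated. By their definition,
\begin{equation}\label{eq:passage}
\p_z(J(\tau_y^\pm))=\Pi^\pm e^{(y\mp z)\Lambda^\pm},\qquad \pm z\leq y.
\end{equation}
If $X(0)=0$ and $J(0)\in E^\pm$ then $\tau_0^\pm=0$ a.s., so
$\Pi^+_+=\matI$ and $\Pi^-_-=\matI$.

Denote the Perron--Frobenius eigenvalue of $\Lambda^\pm$ by
$\rho^\pm\leq0$. If $\rho^\pm<0$, the chain can be killed before time
$B$ from any initial state, and so every row sum of $e^{B\Lambda^\pm}$
is less than~$1$. (If $E^+$ or $E^-$ is empty, omit the corresponding
blocks below and take its eigenvalue to be $-\infty$.)

\subsection{Two-sided reflection}\label{sec:reflection}
Let $X(0)=x_0\in[0,B]$. There is exactly one pair of continuous
non-decreasing functions $L,U$, vanishing at $0$, such that $W$
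in~\eqref{eq:W} stays in $[0,B]$, $\D L$ is carried by $\{W=0\}$ and
$\D U$ is carried by $\{W=B\}$, see~\cite{kruk}. By uniqueness and the
strong Markov property of the MMBM, the system restarts at any stopping
time $T<e_q$ from the state $(W(T),J(T))$, with the local times counted
afresh. From~\eqref{eq:W} we have
\begin{equation}\label{eq:bounds}
-L(t)\leq X(t)\leq B+U(t).
\end{equation}

A local time can increase immediately after $t$ only if $(W(t),J(t))$
lies in the finite set
\[\tilde E=(\{0\}\times E^-)\cup(\{B\}\times E^+),\]
since from any other state the increments of $X$ keep $W$ in $[0,B]$ for
a while. Conversely, if the system starts in $\tilde E$ then $X$ leaves
$[0,B]$ at once a.s., and by~\eqref{eq:bounds} the local time at that
barrier increases at once. In matrices indexed by $\tilde E$ the states
at the lower barrier come first.

Finally, let $C$ be any of $L$, $U$ and $L+U$, and let
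$c_s=\inf\{t:C(t)>s\}$. The change of variables formula for Stieltjes
integrals~\cite[Ch.~0, \S4]{revuz_yor} states that, for measurable
$f\geq0$ with $f(\infty)=0$,
\begin{equation}\label{eq:change}
\int_0^{e_q}f(t)\,\D C(t)=\int_0^\infty f(c_s)\,\D s.
\end{equation}

\section{Inverse local times}\label{sec:local}
For $x\geq0$ let $\tau^L_x=\inf\{t:L(t)>x\}$ and
$\tau^U_x=\inf\{t:U(t)>x\}$. At these times $(W,J)$ belongs to
$\{0\}\times E^-$ and to $\{B\}\times E^+$ respectively.

\subsection{Markov additive processes}
Because the system restarts at each inverse local time, $(X,J)$ observed
at $\tau^L_x$, or at $\tau^U_x$, is a Markov additive process in $x$.
These two processes are described by initial transforms
$P^L(\a),P^U(\a)$ and by matrix exponents $F^L(\a),F^U(\a)$, the latter
not depending on $x_0$:
\begin{equation}\label{eq:MAP}
\begin{split}
\e_{x_0}[e^{\a X(\tau_x^L)};J(\tau_x^L)]&=P^L(\a)e^{F^L(\a)x},\\
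\e_{x_0}[e^{\a (X(\tau_x^U)-B)};J(\tau_x^U)]&=P^U(\a)e^{F^U(\a)x}.
\end{split}
\end{equation}
In both lines the quantity multiplying $\a$ is the current value of
$U-L$. Let $k^L(\a)$ and $k^U(\a)$ be the Perron--Frobenius eigenvalues
of the exponents, that is, the largest real parts of their eigenvalues.
When these are negative, set
\[M^L(\a)=P^L(\a)F^L(\a)^{-1},\qquad M^U(\a)=P^U(\a)F^U(\a)^{-1}.\]
These matrices determine everything in~\eqref{eq:MAP}, because
$P^L(\a)_-=\matI$ for $x_0=0$ and $P^U(\a)_+=\matI$ for $x_0=B$.

Since $\a$ may have either sign, the transforms in~\eqref{eq:MAP} are
not obviously finite. The following routine lemma takes care of this.

\begin{lem}\label{lem:semigroup}
Fix a real $\a$ and suppose that
$\int_0^\infty\e_{x_0}[e^{\a X(\tau_x^L)};J(\tau_x^L)]\,\D x$ is finite
for every $x_0\in[0,B]$. Then the first line of~\eqref{eq:MAP} holds
with finite matrices, $k^L(\a)<0$, and the integral equals $-M^L(\a)$.
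The same is true of the second line, with $k^U(\a)$ and $M^U(\a)$.
\end{lem}
\begin{proof}
Let $\Phi(x)$ be the integrand for $x_0=0$, restricted to the rows in
$E^-$. By restarting, $\Phi(x+y)=\Phi(x)\Phi(y)$, and the integrand for
general $x_0$ is $P^L(\a)\Phi(x)$; here the entries lie in $[0,\infty]$.
Fatou's lemma gives $\liminf_{x\downarrow0}\Phi(x)\geq\matI$. Thus the
finite vector $\bs z=\int_0^\infty\Phi(y)\one\,\D y$ has positive
entries, and it satisfies $\Phi(x)\bs z\leq\bs z$. These two
inequalities show that $\Phi(x)$ is finite and tends to $\matI$ as
$x\downarrow0$. Hence $\Phi$ is a matrix exponential, and it is
integrable by assumption. As $P^L(\a)\bs z$ is finite too, the claims
follow. The upper barrier is treated in the same way.
\end{proof}

\subsection{The main result}
Introduce the $\tilde E\times\tilde E$ matrices
\[A=\begin{pmatrix}\matO&\Pi^+_-e^{B\Lambda^+}\\
\Pi^-_+e^{B\Lambda^-}&\matO\end{pmatrix},\qquad
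D(\a)=\begin{pmatrix}\Lambda^--\a\matI&\matO\\
\matO&\Lambda^++\a\matI\end{pmatrix}.\]

\begin{thm}[Ivanovs~\cite{ivanovs}]\label{thm:main}
For all $q\geq0$, $x_0\in[0,B]$ and $\rho^-<\a<-\rho^+$ we have
$k^L(\a)<0$ and $k^U(\a)<0$, the matrix $\matI-A$ is invertible, and
\begin{multline}\label{eq:main}
[M^L(\a),M^U(\a)](\matI-A)\\
=\big[\Pi^-(\Lambda^--\a\matI)^{-1}e^{x_0\Lambda^-},\
\Pi^+(\Lambda^++\a\matI)^{-1}e^{(B-x_0)\Lambda^+}\big].
\end{multline}
\end{thm}

The range of $\a$ is empty only when $q=0$ and $X$ has zero asymptotic
drift, a case that is excluded in~\cite{ivanovs} as well.

\begin{rem}
In the arXiv version of~\cite{ivanovs}, $M^U(\a)$ is defined without the
shift by $B$ in~\eqref{eq:MAP}, which multiplies it by $e^{\a B}$. The
proof there passes to the process $B-X$ and so computes the shifted
matrix. The shift is needed for~\eqref{eq:main} to hold. Indeed, for a
standard Brownian motion with $q>0$ and $x_0=B/2$,
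equation~\eqref{eq:main} gives $M^U(\a)=M^L(-\a)\neq0$, while by
symmetry the unshifted quantity is $e^{\a B}M^L(-\a)$. The exponent
$F^U(\a)$ is the same under both conventions.
\end{rem}

\subsection{Proof}
We run the system on the clock $L+U$. Define
\begin{gather*}
\theta_s=\inf\{t:L(t)+U(t)>s\},\\
\tilde J(s)=(W(\theta_s),J(\theta_s)),\qquad
Y(s)=U(\theta_s)-L(\theta_s),
\end{gather*}
and regard $(Y,\tilde J)$ as killed when $\theta_s=\infty$. The process
$\tilde J$ is right-continuous. By Section~\ref{sec:reflection} it takes
values in $\tilde E$, it starts from $(x_0,J(0))$ if this state is in
$\tilde E$, and it is Markov because the system restarts at $\theta_s$.
So $\tilde J$ is a finite, possibly killed, Markov chain. Let $G$ be its
rate matrix, and let $P=\p_{x_0}(\tilde J(0))$ be the $E\times\tilde E$
matrix of its initial distributions.

Since $\D(U-L)=(\ind{W=B}-\ind{W=0})\,\D(L+U)$,
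formula~\eqref{eq:change} shows that $Y$ starts at $0$, has slope $-1$
while $\tilde J$ is at the lower barrier, and has slope $+1$ while it is
at the upper one. Collect these slopes in $V=\diag(-\matI,\matI)$. The
usual formula for the transform of an integral of a finite
chain~\cite[Prop.~XI.2.2]{asmussen} reads
\begin{equation}\label{eq:FK}
\e_{x_0}[e^{\a Y(s)};\tilde J(s)]=Pe^{(G+\a V)s}.
\end{equation}
It remains to find $P$ and $G$.

\begin{lem}\label{lem:factor}
For every real $\a$,
\begin{align}
P(\matI+A)&=\big[\Pi^-e^{x_0\Lambda^-},\ \Pi^+e^{(B-x_0)\Lambda^+}\big],
\label{eq:P}\\
(G+\a V)(\matI+A)&=(\matI-A)D(\a).\label{eq:G}
\end{align}
\end{lem}
\begin{proof}
Split $\matI+A=[S^-,S^+]$ into its two block columns, so that
$\matI-A=[-VS^-,VS^+]$. For $b=(w,i)\in\tilde E$, the row $S^-_b$ is the
$i$th row of $\Pi^-e^{w\Lambda^-}$, and the row $S^+_b$ is the $i$th row
of $\Pi^+e^{(B-w)\Lambda^+}$.

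By~\eqref{eq:bounds}, $X$ cannot leave $[-s,B+s]$ before $L+U$ exceeds
$s$. That is, $\theta_s\leq\tau^-_s$ and $\theta_s\leq\tau^+_{B+s}$.
Compute the laws of $J(\tau_s^-)$ and $J(\tau^+_{B+s})$ by the strong
Markov property at $\theta_s$, using~\eqref{eq:passage} and
$X(\theta_s)=W(\theta_s)+Y(s)$. After cancelling the factors
$e^{s\Lambda^-}$ and $e^{s\Lambda^+}$ on the right, we get
\begin{equation}\label{eq:key}
\begin{split}
\Pi^-e^{x_0\Lambda^-}&=\e_{x_0}\big[S^-_{\tilde J(s)}e^{Y(s)\Lambda^-}\big],\\
\Pi^+e^{(B-x_0)\Lambda^+}&=\e_{x_0}\big[S^+_{\tilde J(s)}e^{-Y(s)\Lambda^+}\big].
\end{split}
\end{equation}
Here the rows are indexed by $J(0)$, and killed paths contribute zero.
Taking $s=0$ gives~\eqref{eq:P}.

Now start the system in $b\in\tilde E$ and let $s\downarrow0$. We always
have $|Y(s)|\leq s$, and with probability $1-O(s)$ the chain stays in
$b$ up to time $s$, in which case $Y(s)=V_{bb}s$. The corresponding rows
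on the right of~\eqref{eq:key} are therefore
\[\big(e^{Gs}S^\pm\mp sVS^\pm\Lambda^\pm\big)_b+O(s^2).\]
The left sides do not depend on $s$, so $GS^\pm=\pm VS^\pm\Lambda^\pm$.
Adding $\a VS^\pm$ yields
$(G+\a V)S^\pm=\pm VS^\pm(\Lambda^\pm\pm\a\matI)$, which
is~\eqref{eq:G}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The off-diagonal blocks of $A$ are substochastic. Since
$\rho^-+\rho^+<0$, at least one of them has all its row sums below $1$,
and then so does $A^2$. Hence $(\matI-A)^{-1}=\sum_{n\geq0}A^n$ exists
and is non-negative. The condition on $\a$ says that the eigenvalues of
$D(\a)$ have negative real parts, so
$-D(\a)^{-1}=\int_0^\infty e^{D(\a)y}\,\D y\geq\matO$. Therefore
\[R=-(\matI+A)D(\a)^{-1}(\matI-A)^{-1}\geq\matO.\]
Write $H=G+\a V$. Its off-diagonal entries are non-negative, so
$e^{Hs}\geq\matO$, and $HR=-\matI$ by~\eqref{eq:G}. Thus
\[\int_0^se^{Hu}\,\D u=R-e^{Hs}R\leq R\qquad\text{for all }s\geq0.\]
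It follows that $e^{Hu}$ is integrable, with integral $-H^{-1}=R$.
By~\eqref{eq:FK},
\begin{equation}\label{eq:PR}
\int_0^\infty\e_{x_0}[e^{\a Y(s)};\tilde J(s)]\,\D s=PR.
\end{equation}

On $\{W=0\}$ we have $U-L=X$ and $\D(L+U)=\D L$. Two applications
of~\eqref{eq:change} give, for $j\in E^-$,
\begin{align*}
\int_0^\infty e^{\a Y(s)}\ind{\tilde J(s)=(0,j)}\,\D s
&=\int_0^{e_q}e^{\a X(t)}\ind{J(t)=j}\,\D L(t)\\
&=\int_0^\infty e^{\a X(\tau^L_x)}\ind{J(\tau^L_x)=j}\,\D x.
\end{align*}
The same holds for the states $(B,j)$, with $U$ and $X-B$ in place of
$L$ and $X$. So the two block columns of~\eqref{eq:PR} are the two
integrals in Lemma~\ref{lem:semigroup}. They are finite for every $x_0$,
whence $k^L(\a),k^U(\a)<0$ and $[M^L(\a),M^U(\a)]=-PR$. Consequently
\[[M^L(\a),M^U(\a)](\matI-A)=P(\matI+A)D(\a)^{-1},\]
and substituting~\eqref{eq:P} gives~\eqref{eq:main}.
\end{proof}

\subsection{Special cases}
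Some questions can be answered from the chain itself. When
$\rho^-+\rho^+<0$ the matrix $\matI+A$ is also invertible,
and~\eqref{eq:G} with $\a=0$ gives
\[G=(\matI-A)\diag(\Lambda^-,\Lambda^+)(\matI+A)^{-1}.\]
The jumps of $x\mapsto U(\tau^L_x)$, which are the amounts lost in the
busy periods with overflow, are the sojourn times of $\tilde J$ in
$\{B\}\times E^+$. In particular, they are of phase type.

Consider a single Brownian motion with drift $\mu$ and unit variance,
and suppose that $\gamma=\sqrt{\mu^2+2q}>0$. Then
$\Lambda^\pm=\pm\mu-\gamma$, and the chain has two states, with
\[G=\begin{pmatrix}
-\mu-\gamma\coth(B\gamma)&\gamma e^{B\mu}/\sinh(B\gamma)\\
\gamma e^{-B\mu}/\sinh(B\gamma)&\mu-\gamma\coth(B\gamma)
\end{pmatrix}.\]
For $x_0=0$, the chain first moves to its second state at time
$L(\tau^U_0)$. Writing the killing explicitly, we obtain for $\a\geq0$
\[\e_0\big[e^{-\a L(\tau^U_0)-q\tau^U_0}\big]=\frac{G_{12}}{\a-G_{11}}
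=\frac{\gamma e^{B\mu}}{\gamma\cosh(B\gamma)+(\mu+\a)\sinh(B\gamma)}.\]
This recovers formula~(7) of Williams~\cite{williams}, without the
analytic continuation used for this purpose in~\cite{ivanovs}.

\end{document}
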